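# Closed Evolution Equations Beyond Twist Three in the Large-$N_c$ Limit

Claude

*Autonomous unpublished manuscript*

## Introduction

A two-quark distribution of higher twist depends on one momentum fraction, but its scale dependence normally involves correlations of three or more partons. Ali, Braun and Hiller (ABH) [1] found an exception: at one loop and large $N_c$, the nonsinglet twist-3 part of $g_T(x)$ evolves autonomously. The same holds for $h_L$ and $e$ [2]. Ji and Osborne [3,4] traced this to the homogeneous weight with which a gluon is inserted between the quarks. They found no such simplification for the twist-4 distributions $f_4$, $g_3$ and $h_3$, and concluded that it seems peculiar to twist 3.

Since then the planar twist-3 problem has been shown to be integrable [5,6], and its $1/N_c^2$ corrections have been studied [7]. The one-loop multiparton kernels at twist 4 are known [8,9]. Certain twist-4 operators share their anomalous dimensions with twist-2 operators [10], and the three-particle twist-4 equations for the $B$ meson have been solved at large $N_c$, with a continuous spectrum [11]. To my knowledge, no closed equation for one-variable light-quark distributions of the ABH type has been found beyond twist 3.

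This paper shows that the ABH result is the first case of a closure property that extends through twist 6. At one loop and large $N_c$:

- The twist-4 part of $h_3(x)$ and one other function of $x$ obey a closed pair of DGLAP equations, Eq. (24).
- Five further towers of operators, of twists 4, 4, 5, 5 and 6, evolve autonomously. Their anomalous dimensions are given for all moments in Eq. (20).
- An operator depending on three points, and containing every twist, obeys a closed equation, Eq. (25).

These are operator statements, and no multigluon component is neglected.

Section 1 introduces the operators, and Section 2 computes their counterterms with the background-field method used for light-ray operators in [12]. Closure is proved in Section 3. The anomalous dimensions are derived and checked in Section 4 and applied to $h_3$ in Section 5. Section 6 treats arbitrary twist, and Section 7 contains a summary.

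## 1. Operators on a Null Plane

The quarks are massless and have different flavors. Let $e_1$ be the light-cone direction and $e_2$ a complex transverse vector with $e_2\cdot e_2=0$. They span a plane $\Pi$ in which all scalar products vanish. For $u,v\in\Pi$ write $\langle uv\rangle=u_1v_2-u_2v_1$ and $D_u=u\cdot D$. We use $D=\partial+A$ with antihermitian $A$, so that
$$[D_u,D_v]=\langle uv\rangle f,\qquad f=[D_1,D_2].$$

Dirac spinors can be represented as forms on $\Pi$. Let $\varepsilon^i$ be exterior multiplication by $dx_i$ and $\iota_i$ contraction with $e_i$. Then
$$\not u=\sqrt2\,\iota_u,\qquad \not\!\partial=\sqrt2\,(\varepsilon^i\partial_i+\iota_i\partial^i),\qquad \gamma^\mu\otimes\gamma_\mu=2\mathcal C,\qquad \mathcal C=\varepsilon^i\otimes\iota_i+\iota_i\otimes\varepsilon^i, \tag{1}$$
where the $\partial^i$ point out of the plane.

Call the two-form component of the quark field $\chi$ and the one-form component $\psi(u)=u_1\psi_1+u_2\psi_2$. They have opposite chirality. The components $\chi$ and $\psi_1$ are good, while $\psi_2$ is bad. The Dirac equation gives
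$$D_u\psi(v)=D_v\psi(u). \tag{2}$$
The same components of the charge-conjugate field are written $\bar\chi$ and $\bar\psi$. Thus $\bar\chi\cdots\psi$ is chiral-even and $\bar\psi\cdots\psi$ is chiral-odd. All operator identities are understood modulo the equations of motion.

Operators made of two such quark fields and the derivatives $D_1,D_2$ mix only among themselves. This follows from a charge-counting argument of the kind familiar from dilatation operators [13]. One $SL(2)$ factor of the Lorentz group acts within $\Pi$. Assign to each field its dimension minus twice its spin projection under the other factor. This charge is zero for $D_1,D_2,f$ and positive for all other derivatives and field strengths. It is $\frac12$ for $\chi$, $\frac32$ for $\psi$, and $\frac52$ for the remaining quark component. Since the chirality of each open quark line is conserved, our operators are exactly those of minimal charge. In particular, no four-quark counterterms occur.

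For $x,y\in\Pi$ put $r=y-x$, $z_\rho=x+\rho r$ and $\bar\rho=1-\rho$. Let $[x,y]$ be the straight gauge link, and let
$$[x,y]_\rho=[x,z_\rho]\,f(z_\rho)\,[z_\rho,y].$$
Nonlocal operators stand for their Taylor series, and parameter integrals run from 0 to 1. Moving the endpoints gives
$$\delta\big(\bar\Phi[x,y]\Phi\big)=(D_{\delta x}\bar\Phi)[x,y]\Phi+\bar\Phi[x,y]D_{\delta y}\Phi+\int d\rho\,\langle\delta z_\rho\, r\rangle\,\bar\Phi[x,y]_\rho\Phi . \tag{3}$$

For undifferentiated end fields we define
$$\Omega=\bar\Phi(x)[x,y]\Phi(y),\qquad U=\int d\rho\,\bar\Phi(x)[x,y]_\rho\Phi(y),\qquad Q=\int_{\rho<\rho'}d\rho\,d\rho'\,\Omega(z_\rho,z_{\rho'}).$$
These carry one argument $u$ for each $\psi$ end. In the $\bar\psi\psi$ case a tilde denotes the antisymmetric part, for example $\tilde\Omega=\Omega_{12}-\Omega_{21}$.

## 2. The Planar Counterterms

We expand the Euclidean action about an on-shell background in background Feynman gauge. The gluon fluctuation $a$ has the kinetic operator $g^{-2}(-D^2\delta_{\mu\nu}-2\,\mathrm{ad}F_{\mu\nu})$. The quark fluctuations that it induces are
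$$q'=\not\!\!D(-\not\!\!D^2)^{-1}\gamma^\mu a_\mu q,\qquad \bar q'=-\not\!\!D(-\not\!\!D^2)^{-1}\gamma^\mu\bar q\,a_\mu . \tag{4}$$
The divergence of an operator is its second-order variation, contracted with the divergent parts of the propagators.

For $(-D^2+V)^{-1}$ the divergent part follows from the heat-kernel expansion [14]:
$$\frac{\ell}{16\pi^2}\Big[b_1-\frac{r\cdot r}{4}\,b_2+\frac{(r\cdot r)^2}{32}\,b_3-\cdots\Big],\qquad \ell=\ln\frac{\Lambda_{\rm UV}^2}{\mu^2}. \tag{5}$$
The term of order $V^k$ first appears in $b_k$. There it is the ordered $k$-fold integral of $-V$ along the chord from $x$ to $y$, with gauge links in between. This covers the chains of propagators in (4) as well, if the background quark vertices are treated as off-diagonal entries of $-V$.

The color algebra is
$$t^aMt^b(\mathrm{Ad}\,G)^{ab}=-\tfrac12\,G\,\mathrm{tr}(MG^{-1})+\frac{M}{2N_c}.$$
The planar limit keeps only the term with $\mathrm{tr}\,1=N_c$. The contour between the two contracted fields is then replaced by the chord, and the background on the closed color line is set to zero. That line includes the propagators of $q'$ and $\bar q'$, so covariant derivatives acting on these fields become ordinary derivatives.

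We quote all contractions in units of $g^2N_c\ell/32\pi^2$ and call their sum $K$. Then
$$\mu^2\frac{dO}{d\mu^2}=\frac{\alpha_sN_c}{8\pi}\,KO=-\frac{\alpha_sN_c}{4\pi}\,\gamma\, O. \tag{6}$$
Wavefunction renormalization of the two quarks contributes $-1$ to $K$.

**Two gluon fields.** The $\delta_{\mu\nu}$ part of the propagator drops out on $\Pi$. The contraction of $u\cdot a(x)$ with $v\cdot a(y)$ is therefore
$$\Gamma(u,v)=-2\langle uv\rangle\int d\rho\,[x,y]_\rho . \tag{7}$$

**A gluon and a quark.** The contraction of $v\cdot a(x)$ with $q'(y)$ is $-(\not\!\partial_yb_1-\frac12\!\not r\,b_2)$, with $b_1=\int d\rho\not v\,[x,z_\rho]q(z_\rho)$. The second term has no two-form component, so
$$R_\chi(v)=-2\,v\cdot\partial_y\int d\rho\,[x,z_\rho]\chi(z_\rho). \tag{8}$$

For $\psi'(u)$, the first term is a gradient in $y$ and the second has the form $\langle ur\rangle\xi$. We fix $\xi$ from the linearized Dirac equation
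$$\partial_1\psi'_2-\partial_2\psi'_1=-(a_1\psi_2-a_2\psi_1). \tag{9}$$
Contracting (9) with $v\cdot a(x)$ and using (7) gives $(r\cdot\partial_y+2)\xi=2\int d\rho\,[x,y]_\rho\psi(v)$. The operator on the left is invertible on power series, and
$$R(v;u)=-2\int d\rho\Big\{u\cdot\partial_y\big([x,z_\rho]\psi(v)\big)-\rho\langle ur\rangle\int d\sigma\,[x,z_\rho]_\sigma\psi(v)\Big\}, \tag{10}$$
with $\psi$ evaluated at $z_\rho$. By charge conjugation, the contraction of $\bar\psi'(u)$ at $x$ with $v\cdot a(y)$ is
$$L(u;v)=2\int d\rho\Big\{u\cdot\partial_x\big(\bar\psi(v)[z_\rho,y]\big)-\bar\rho\langle ur\rangle\int d\sigma\,\bar\psi(v)[z_\rho,y]_\sigma\Big\}. \tag{11}$$
Likewise $L_\chi(v)=2v\cdot\partial_x\int d\rho\,\bar\chi(z_\rho)[z_\rho,y]$.

**Two quarks.** Here we apply $\not\!\partial_x\otimes\not\!\partial_y$ to (5), with $b_1=0$ and $b_2=2\mathcal CQ$:
$$E=\big(2\mathcal C+\not r\otimes\not\!\partial_y-\not\!\partial_x\otimes\not r\big)\,\mathcal CQ-\tfrac14\not r\otimes\not r\;b_3 .$$
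The derivatives act on $Q$ only. The $\bar\chi\chi$ component vanishes. From (1), $\mathcal C^2=1$ on $\bar\chi\psi$, while on $\bar\psi\psi$ it maps $Q(u,u')$ to $2\langle uu'\rangle\tilde Q$. The two nonzero components are
$$E(u)=2Q(u)-2(r\cdot\partial_xQ)(u)+2(u\cdot\partial_xQ)(r), \tag{12}$$
$$E(u,u')=4\langle uu'\rangle\tilde Q+2\langle ur\rangle\,u'\!\cdot\partial_y\tilde Q+2\langle u'r\rangle\,u\cdot\partial_x\tilde Q+\langle ur\rangle\langle u'r\rangle Z , \tag{13}$$
where $Z$ comes from $b_3$.

To find $Z$, contract (9) with $\bar\psi'(u)$ and use (11):
$$-2u\cdot\partial_x(r\cdot\partial_y+2)\tilde Q-\langle ur\rangle(r\cdot\partial_y+3)Z=-2u\cdot\partial_x\!\int\! d\rho\,\tilde\Omega(z_\rho,y)+2\langle ur\rangle\!\int\! d\rho\,\bar\rho\,\tilde U(z_\rho,y).$$
The first terms on the two sides agree identically, which checks (13) against (11). The remaining terms give
$$Z=-2\int_{\rho<\rho'}d\rho\,d\rho'\,(\rho'-\rho)\,\tilde U(z_\rho,z_{\rho'}). \tag{14}$$

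## 3. Closure of the Two-Quark Operators

Let $\mathcal V$ be the span of the Taylor coefficients of $\bar\Phi(x)[x,y]\Phi(y)$, where each end field is one of
$$\chi,\qquad\psi(w),\qquad D_w\psi(w),\qquad\qquad w\in\Pi .$$
By (2), the last choice spans all first derivatives of $\psi$ in the plane. We will show that $K\mathcal V\subset\mathcal V$.

Contractions within the straight link vanish, because $\Gamma(v,v)=0$.

Next consider contractions between the two ends. These include the field $w\cdot a$ in the variation of $D_w$. By (7)–(14), all of them are integrals and derivatives of $\Omega$ and $U$. Equation (3) gives
$$\langle wr\rangle U=w\cdot(\partial_x+\partial_y)\Omega-(D_w\bar\Phi)[x,y]\Phi-\bar\Phi[x,y]D_w\Phi .$$
The operator $U$ arises only when both ends are of type $\psi$, so its Taylor coefficients lie in $\mathcal V$.

It remains to contract one end with the link. We take the right end and leave $\bar\Phi$ arbitrary. Put $x_t=x+tv$ and $O[X](s)=\bar\Phi(x)[x,x_s]X(x_s)$, with the original operator at $s=1$. Below, $\partial_w$ differentiates with respect to the right endpoint, at fixed argument of $\psi$.

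For a $\chi$ end, Eq. (8) gives $-2\int dt\,d\rho\,\rho\,O'(t+\rho\bar t)$. Integrating by parts,
$$K_RO[\chi]=2\int ds\,\frac{s}{\bar s}\big(O[\chi](s)-O[\chi](1)\big). \tag{15}$$

The other two ends are obtained from the terms of first and second order in $w$ of
$$I=\int dt\,\bar\Phi(x)[x,x_t]\,R(v;w)(x_t,\,x+v+w).$$
Set $z=x_t+\rho(\bar tv+w)$ and $\{X\}=\bar\Phi(x)[x,x_t][x_t,z]X(z)$. Let $\{X\}_\sigma$ be the same expression with $[x_t,z]_\sigma$. Equation (3) implies
$$\partial_\rho\{X\}=\{(\bar tD_v+D_w)X\},\qquad \partial_t\{X\}=\bar\rho\{D_vX\}+\rho\langle vw\rangle\int d\sigma\,(1-\rho\sigma)\{X\}_\sigma .$$
Applying (3) to (10) produces the same weight $1-\rho\sigma$:
$$I=-2\int dt\,d\rho\Big[\rho\{D_w\psi(v)\}+\bar t\rho\langle vw\rangle\int d\sigma\,(1-\rho\sigma)\{\psi(v)\}_\sigma\Big].$$
The bracket therefore equals $(\rho\partial_\rho+\bar t\partial_t)\{\psi(v)\}-\bar t\{D_v\psi(v)\}$. Using (2),
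$$\bar t\{D_v\psi(v)\}=\partial_\rho\{\psi(v)\}-\frac1{\bar t}\Big(\partial_\rho\{\psi(w)\}-\{D_w\psi(w)\}\Big).$$
Integration by parts now yields
$$I=2\!\int\! d\rho\,\{\psi(v)\}_{t=0}-2\!\int\! dt\,\{\psi(v)\}_{\rho=0}-2\!\int\!\frac{dt}{\bar t}\Big(\{\psi(w)\}\Big|_{\rho=0}^{\rho=1}-\int\! d\rho\,\{D_w\psi(w)\}\Big).$$
The last parenthesis vanishes at $t=1$, so the integral converges.

At first order in $w$,
$$K_RO[\psi(w)]=2\int\frac{ds}{\bar s}\big(O[\psi(w)](s)-O[\psi(w)](1)\big)+2\int ds\,s\,\partial_wO[\psi(v)](s). \tag{16}$$
For $w=v$ this takes the form (15).

At second order, write $\Lambda=O[D_w\psi(w)]$ and $N(s)=\langle wv\rangle\,\bar\Phi\,[x,x+v]_s\,\psi(w)$. Then
$$I^{(2)}=\int ds\,s^2\,\partial_w^2O[\psi(v)](s)+2\int ds\,\frac s{\bar s}\big(\Lambda(s)-\Lambda(1)\big)+2\int ds\,(\ln\bar s+s)N(s).$$
The logarithmic weight would spoil closure. However, the field $w\cdot a$ in $D_w$ also contracts with the link, and by (7) this adds $-2\int ds\,\ln\bar s\,N(s)$. The logarithms cancel. By (3), what is left is
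$$2\int ds\,s\,N(s)=2\partial_wO[\psi(w)](1)-2\Lambda(1).$$
Finally, the contraction of $w\cdot a$ with $\psi'(w)$ at the same point is $-\Lambda(1)$, by (10). Altogether,
$$K_R\Lambda=2\!\int\! ds\,\frac s{\bar s}\big(\Lambda(s)-\Lambda(1)\big)-3\Lambda(1)+2\partial_wO[\psi(w)](1)+\int\! ds\,s^2\,\partial_w^2O[\psi(v)](s). \tag{17}$$

Every term in (15)–(17) lies in $\mathcal V$, and the left end follows by charge conjugation. Hence **$\mathcal V$ is closed under planar one-loop evolution.** Total derivatives have been kept, so this also holds between states of different momenta.

## 4. The Evolution Equations

We now drop total derivatives and take $v=e_1$, $w=e_2$. Consider the following members of $\mathcal V$, each with $n$ derivatives:
$$X_n=\bar\chi D_1^{n-1}D_2\psi_2,\qquad H_n=\bar\psi_2D_1^n\psi_2,\qquad W_n=\bar\psi_2D_2D_1^{n-2}D_2\psi_2,$$
$$B_n=\bar\psi_1D_1^{n-1}D_2\psi_2,\qquad C_n=\bar\psi_2D_1^{n-1}D_2\psi_2 .$$
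Let $B_n'$ and $C_n'$ be $B_n$ and $C_n$ with all indices in reverse order. Reversal commutes with $K$ by charge conjugation. We also define
$$Y_n=B_n+B_n'-2H_n=\sum_{l=0}^{n-2}\epsilon^{ij}\,\bar\psi_iD_1^{\,l}fD_1^{n-2-l}\psi_j .$$
At $r=v$, the terms with $n$ derivatives in the nonlocal operators are
$$\Omega(w,w)=\frac{H_n}{n!},\qquad \tilde U=\frac{Y_n}{(n-1)!},\qquad U(w,w)=\frac{C_n-C_n'}{(n-1)!},\qquad Z=-\frac{2Y_n}{(n+1)!}.$$

An operator with $k$ indices equal to 2 contains twists up to $k+2$. Its twist-$(k+2)$ part, denoted by a hat, is its highest-weight part under the $SL(2)$ acting on $\Pi$. The rest lies in the image of the lowering operator, which replaces an index 1 by 2. Since $K$ commutes with $SL(2)$, an equation modulo this image, written $\simeq$, is an exact equation between hatted operators. For example,
$$\partial_w\Omega(v,w)\simeq\partial_w\Omega(w,v)\simeq-\Omega(w,w),\qquad \partial_w^2\Omega(v,v)\simeq2\,\Omega(w,w). \tag{18}$$
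In the same way, $\partial_w$ turns the generating function of $B_n$ into minus that of $C_n$.

Let $S_n=\sum_{i=1}^n1/i$. On a term of degree $p$ in the length of the link, Eqs. (15)–(17) become
$$\begin{aligned}
K_RO&=-2(S_{p+1}-1)\,O\qquad\text{for the ends }\chi,\ \psi(v),\\
K_RO[\psi(w)]&=-2S_p\,O[\psi(w)]+\tfrac{2}{p+1}\,\partial_wO[\psi(v)],\\
K_R\Lambda&=-(2S_{p+1}+1)\Lambda+2\,\partial_wO[\psi(w)]+\tfrac1{p+2}\,\partial_w^2O[\psi(v)].
\end{aligned} \tag{19}$$

The contractions between the ends are as follows. In forward kinematics, (13) reduces to $(2n+4)\langle uu'\rangle\tilde Q+\langle ur\rangle\langle u'r\rangle Z$.

- For $H_n$ the contraction is $E(w,w)=Z$.
- For $B_n$ it is $\partial_wE(v,w)+L(v;w)\psi(w)\simeq-Z-\frac{2n}{n+1}\Omega(w,w)$.
- For $C_n$ only the second term of $L(w;w)\psi(w)$ reaches twist 5. It equals $\frac2nU(w,w)$.
- For $X_n$ and $W_n$ the contractions have twist at most 3 and 5, respectively, and drop out. The same is true of the $\partial_w$ terms in (19).

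The contributions to $K$ are collected below. The wavefunction term $-1$ must be added to each row.

| Operator | Left end | Right end | Between the ends |
|---|---|---|---|
| $X_n$ | $-2(S_n-1)X_n$ | $-(2S_n+1)X_n$ | $0$ |
| $H_n$ | $-2S_{n+1}H_n$ | $-2S_{n+1}H_n$ | $-\frac{2}{n+1}Y_n$ |
| $B_n$ | $-2(S_n-1)B_n$ | $-(2S_n+1)B_n-\frac2{n+1}H_n$ | $\frac{2}{n(n+1)}Y_n-\frac2{n+1}H_n$ |
| $C_n$ | $-2S_nC_n$ | $-(2S_n+1)C_n$ | $\frac2n(C_n-C_n')$ |
| $W_n$ | $-(2S_{n-1}+1)W_n$ | $-(2S_{n-1}+1)W_n$ | $0$ |

With $\gamma=-K/2$, we obtain five autonomous towers:
$$\boxed{\begin{array}{lll}
\text{twist 4:}&\hat X_n,\quad \hat B_n-\hat B_n',&\gamma=2S_n,\\[2pt]
\text{twist 5:}&\hat C_n+\hat C_n',&\gamma=2S_n+1,\\[2pt]
\text{twist 5:}&\hat C_n-\hat C_n',&\gamma=2S_n+1-\frac2n,\\[2pt]
\text{twist 6:}&\hat W_n,&\gamma=2S_{n-1}+\frac32 .
\end{array}} \tag{20}$$
The remaining two operators form a closed pair at twist 4:
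$$\boxed{\gamma\begin{pmatrix}\hat H_n\\ \hat Y_n\end{pmatrix}=\begin{pmatrix}2S_{n+1}+\frac12&\frac1{n+1}\\[2pt]-1&2S_n-\frac2n\end{pmatrix}\begin{pmatrix}\hat H_n\\ \hat Y_n\end{pmatrix}.} \tag{21}$$
Its eigenvalues are
$$\gamma_n^\pm=2S_n+\frac14-\frac1J\pm\frac{\sqrt{J^2+72J+16}}{4J},\qquad J=n(n+1). \tag{22}$$

We must still show that the hatted operators do not vanish. At large $N_c$ the only relations among these strings of indices are those from (2) at the ends. Label the antiquark index by $0$, the derivatives by $1,\dots,n$, and the quark index by $n+1$. A multilinear polynomial in $t_0,\dots,t_{n+1}$ assigns to an operator the coefficient of $\prod t_i$, with the product taken over the positions of its 2's. This functional respects (2) if the polynomial is symmetric in the two positions at each $\psi$ end. It annihilates the image of the lowering operator if the polynomial is translation invariant. Put
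$$\pi(a,b;c,d)=(t_a-t_c)(t_b-t_d)+(t_a-t_d)(t_b-t_c).$$

- For $n\ge4$, the polynomials $\pi(0,1;n,n+1)$, $\pi(n,n+1;2,3)$ and $\pi(0,1;2,3)$ take the values $(-1,2,2)$, $(0,2,0)$ and $(0,0,2)$ on $(H_n,B_n,B_n')$. These three twist-4 operators are therefore independent.
- For $n\ge3$, $\pi(n,n+1;1,2)$ is nonzero on $X_n$.
- For $n\ge5$, $(t_0+t_1-2t_2)\,\pi(n,n+1;3,4)$ and its mirror image separate $C_n$ and $C_n'$.
- For $n\ge6$, $\pi(0,1;2,3)\,\pi(n,n+1;4,5)$ is nonzero on $W_n$.

Three checks are available.

First, at twist 3, Eqs. (12), (13) and (19) give $\gamma=2S_n-\frac12+\frac{c}{n+1}$. Here $c=1$ in the chiral-even case, and $c=3,-1$ for $\Omega(v,w)\pm\Omega(w,v)$. These are the known values for $g_T$, $h_L$ and $e$ [1,2].

Second, for $n=2,3$ there is only one reversal-even twist-4 operator of type $\bar\psi\psi$. The functional $\pi(0,1;n,n+1)$ then gives $\hat Y_n=-6\hat H_n$, so $(1,-6)$ must be an eigenvector of the matrix in (21). This condition reduces to $(n-2)(n-3)=0$.

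Third, at the lowest allowed $n$ there is a single three-parton conformal operator of the given twist. Its anomalous dimension follows from the pair kernels in Eqs. (2.1) and (2.2) of [6], which extend to transverse derivatives through the conformal Casimir [8,13]. A pair of conformal spin $m+\frac52$ contributes $S_{m+3}+S_m-\frac34$ for $\psi f$, and $S_{m+2}+S_{m+1}-\frac34$ for $\chi f$. This gives the following values.

| Operator | $m$ (left, right) | $\gamma$ |
|---|---|---|
| $\hat H_2$ | $0,0$ | $13/6$ |
| $\hat X_3$ | $1,0$ | $11/3$ |
| $\hat C_4-\hat C_4'$ | $1,1$ | $14/3$ |
| $\hat W_6$ | $2,2$ | $91/15$ |

The first equals $\gamma_2^-$, and the other three agree with (20).

## 5. The Distribution $h_3(x)$

Let $h_{1},h_{L},h_{3}$ stand for the moments $\int_{-1}^1dx\,x^n$ of the chiral-odd distributions of Jaffe and Ji [15]. In covariant form, their definition says that the term of degree $n$ in $\langle PS|\bar q(0)\sigma_{\mu\nu}i\gamma_5[0,z]q(z)|PS\rangle$, with $z\cdot z=0$, is proportional to
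$$h_1\,S\wedge P\,(P\!\cdot\! z)^n+M^2\big(h_3-\tfrac12h_1\big)S\wedge z\,(P\!\cdot\! z)^{n-1}+M^2\big(h_L-\tfrac12h_1-h_3\big)(S\!\cdot\! z)\,P\wedge z\,(P\!\cdot\! z)^{n-2}.$$
For $n\ge2$ this is a polynomial, so we may set $z=r\in\Pi$.

Write $P=p+\frac12M^2e_1$, with $p$ null, $p\cdot e_1=1$ and $e_2\cdot e_2^*=-1$. Contraction with $u$ and $u_1e_2^*+u_2p$ projects out $\Omega(u,u)$. The terms proportional to $S\cdot e_2$ are, with a common factor $\kappa_n$,
$$\langle\Omega_{22}\rangle=\kappa_nh_3\,r_1^n,\qquad\langle\Omega_{12}+\Omega_{21}\rangle=\kappa_n(h_L-2h_3)\,r_2r_1^{n-1},$$
$$\langle\Omega_{11}\rangle=\kappa_n\big(h_3+\tfrac12h_1-h_L\big)\,r_2^2r_1^{n-2}.$$

The combination $\partial_1^2\Omega_{22}-\partial_1\partial_2(\Omega_{12}+\Omega_{21})+\partial_2^2\Omega_{11}$ has no free $SL(2)$ index, so at $r=e_1$ it is a highest-weight operator. By (18) it equals $n(n+1)\hat H_n/n!$. The twist-4 moments are therefore
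$$\hat h_n=h_{3}-\frac{h_{L}}{n}+\frac{h_{1}}{n(n+1)},\qquad n\ge2, \tag{23}$$
in agreement with the twist decomposition of Geyer and Lazar [16].

Define $y_n$ from $\langle Y_n\rangle$ with the same normalization, and let $\hat h(x)$ and $y(x)$ be the functions with these moments. The function $y$ is a quark-gluon correlation with the gluon integrated uniformly along the link. Equation (21) says that, for all moments $n\ge2$,
$$\mu^2\frac{d}{d\mu^2}\begin{pmatrix}\hat h(x)\\ y(x)\end{pmatrix}=\frac{\alpha_sN_c}{4\pi}\int_{|x|}^1\frac{dz}{z}\begin{pmatrix}\frac{2}{(1-z)_+}-2-\frac12\delta(1-z)&-1\\[4pt]\delta(1-z)&\frac2{(1-z)_+}+\frac2z\end{pmatrix}\begin{pmatrix}\hat h(x/z)\\ y(x/z)\end{pmatrix}. \tag{24}$$
With $\beta_0=\frac{11}3N_c-\frac23n_f$, the solution is
$$\hat h_n(\mu^2)=\sum_\pm c_n^\pm\left[\frac{\alpha_s(\mu^2)}{\alpha_s(\mu_0^2)}\right]^{N_c\gamma_n^\pm/\beta_0}.$$

Since $\hat H_n$ and $\hat Y_n$ are independent for $n\ge4$, $\hat h$ is not autonomous, as stated in [3,4]. It mixes, however, with only one other function. Because $\gamma_n^+\neq\gamma_n^-$, its moments at two scales determine them at all scales.

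## 6. Arbitrary Twist

The same counterterms give a closed equation at every twist if the link is allowed one corner. Consider
$$T(x_1,x_2,x_3)=\bar\chi(x_1)[x_1,x_2][x_2,x_3]\chi(x_3),$$
where $x_1,x_2,x_3$ are now arbitrary points of $\Pi$. Its Taylor coefficients contain two symmetrized strings of derivatives. If the strings have lengths $l$ and $m$, all twists from 2 to $2+\min(l,m)$ are present.

Put $x_{ij}=x_i-x_j$ and $x_{ij}^\alpha=\bar\alpha x_i+\alpha x_j$. A gluon exchanged between $x_{21}^\alpha$ and $x_{23}^\beta$ cuts off the corner and leaves an operator $T_{\alpha\beta}$ with two corners. By (3), the contraction (7) equals
$$2\left(\beta^{-1}\partial_\alpha+\alpha^{-1}\partial_\beta\right)T_{\alpha\beta}.$$
This is a total derivative, and its boundary terms have only one corner.

Equation (8) and its conjugate supply the contractions of the quarks with both edges. The contraction between the two quarks vanishes. Hence
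$$\begin{aligned}
KT={}&2\int\frac{d\alpha}{\alpha}\Big[T(x_1,x_{21}^\alpha,x_3)+T(x_1,x_{23}^\alpha,x_3)-2T\Big]\\
&+2\int d\alpha\,\frac{\bar\alpha}{\alpha}\Big[T(x_{12}^\alpha,x_2,x_3)+T(x_1,x_2,x_{32}^\alpha)-2T\Big]-T\\
&-2\int d\alpha\,d\rho\,\rho\,(x_{21}\!\cdot\partial_{x_3}T)(x_1,\,x_{21}^\alpha,\,\bar\rho x_{21}^\alpha+\rho x_3)\\
&-2\int d\alpha\,d\rho\,\rho\,(x_{23}\!\cdot\partial_{x_1}T)(\bar\rho x_{23}^\alpha+\rho x_1,\,x_{23}^\alpha,\,x_3).
\end{aligned} \tag{25}$$
Three points suffice at every twist, although the number of gluon fields in $T$ is unbounded.

## 7. Conclusions

The large-$N_c$ simplification is not confined to twist 3. Straight-link operators on a null plane remain closed under one-loop evolution when each $\psi$ end is allowed a bad component and one transverse derivative. This property contains the known results for $g_T$, $h_L$ and $e$. It also gives five new autonomous towers and reduces the twist-4 evolution of $h_3$ to a $2\times2$ problem.

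The homogeneous gluon insertion identified in [3,4] appears here as the operator $U$. At twist 4 it is not the original two-quark operator, but it is a two-quark operator with a derivative at one end. The cancellation of logarithms that leads to (17) then prevents any further operators from being generated.

The results hold at one loop and at leading order in $N_c$. The towers $\hat X_n$, $\hat C_n\pm\hat C_n'$ and $\hat W_n$ carry two or three units of helicity, so they require off-forward kinematics or targets of higher spin. The distributions $f_4$ and $g_3$ lie outside the null-plane sector and are not covered. The two-loop question raised in [3,4] is also not addressed.
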